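\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,enumitem,tabularx}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\CF}{\textsc{ConnectFour}}
\newcommand{\R}{\textcolor{red!80!black}{\textsf{R}}}
\newcommand{\Y}{\textcolor{yellow!55!black}{\textsf{Y}}}

\title{Connect Four is \PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connect Four is a Maker-Maker game of rank~$4$ played under gravity: two players alternately drop stones into the columns of a vertical grid, and the first to align four of their own stones wins. Maker-Maker games of rank~$4$ are known to be \PSPACE-complete when the hypergraph can be chosen freely, but the complexity of Connect Four itself has remained open. We prove that deciding the winner of a Connect Four position, on a board of arbitrary size, is \PSPACE-complete. This holds under the standard rules, for positions that are reachable from the empty board and are not draws. The proof goes through a scoring game played on disjoint pairs of elements, which we show to be \PSPACE-complete with weights written in unary. On the board, the score becomes a number of waiting moves, and the game is decided by zugzwang.
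\end{abstract}

\section{Introduction}

\indent\textbf{Positional games.} In a \emph{positional game} \cite{HJ}, two players alternately claim the vertices of a hypergraph, whose edges are the winning sets. The \emph{rank} of the game is the size of a largest edge. In the \emph{Maker-Maker} convention, the first player to own a whole edge wins. In the \emph{Maker-Breaker} convention, one player tries to own an edge and the other tries to prevent it. The Maker-Maker games that people actually play, such as tic-tac-toe and Gomoku, have the aligned cells of a grid as their winning sets.

\bigskip

\indent\textbf{Connect Four.} The best known Maker-Maker game of rank~$4$ is \emph{Connect Four}. Its winning sets are the alignments of four consecutive cells, and it has one extra rule: a cell can only be claimed once the cell below it is occupied. The first player wins on the commercial $7\times 6$ board, as shown by Allis \cite{Allis} and independently by Allen, and several other small boards have been solved by computer \cite{Tromp}.

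Gravity changes the nature of the game. In an ordinary positional game, an extra move never hurts. In Connect Four, filling a cell offers the cell above it to the opponent, and many games are lost by the player who runs out of harmless moves. This has motivated the study of positional games with precedence constraints \cite{AJ}, and in particular of \emph{poset positional games} \cite{poset}.

\bigskip

\indent\textbf{Algorithmic complexity.} When the hypergraph is arbitrary, the complexity of positional games is well understood. Schaefer \cite{Schaefer} proved that Maker-Breaker games of rank~$11$ are \PSPACE-complete. The rank was later lowered to $6$ \cite{RW}, $5$ \cite{Koepke} and $4$ \cite{Galliot}, while rank~$3$ is tractable \cite{GGS}. Galliot and S\'enizergues \cite{GS} proved that Maker-Maker games of rank~$4$ are \PSPACE-complete, and Galliot \cite{Galliot} extended this to $4$-uniform hypergraphs. On grids without gravity, \PSPACE-completeness goes back to Reisch's work on Gomoku \cite{Reisch}.

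None of these results applies to Connect Four. The reductions of \cite{GS,Galliot}, like those of \cite{AJ,poset}, are free to choose the winning sets. The reduction for Gomoku draws a planar graph with empty cells surrounded by stones, which gravity forbids. Indeed, all cells above an empty cell are empty, and a column only shares winning sets with the three nearest columns on either side. To our knowledge, Connect Four was not even known to be \textsf{NP}-hard.

\bigskip

\indent\textbf{Our contribution.} We show that Connect Four is \PSPACE-complete. Instead of routing information across the board, we build gadgets that share no useful winning set and that interact only through whose turn it is. Each gadget has two contested cells, and the owners of these cells determine how many waiting moves the gadget provides. The fight for the contested cells is an instance of a simple scoring game, which we call a \emph{key game}. A number of waiting moves is bounded by the height of the board, so we need key games to be hard with unary weights.

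Two ideas come from earlier work. The first is that a sum of small independent games can be hard. This is due to Morris \cite{Morris}, and was refined by Yedwab \cite{Yedwab} and Moews \cite{Moews} and applied to Go by Wolfe \cite{Wolfe}. From that line of work we also borrow the device of testing an equation by letting a player choose the sign of an alternating sum. The second idea is to convert a score into spare moves, as Davies and Kutner \cite{DK} recently did for Fjords. They start from the scoring game Incidence \cite{incidence}, which is \PSPACE-complete on forests \cite{HMO}. Key games can be seen as a weighted version of Incidence on a matching. Our proof is self-contained and only relies on the hardness of quantified Boolean formulas.

Section~\ref{sec:prelim} contains the definitions, two elementary lemmas and the statements of our results. Section~\ref{sec:keys} establishes the hardness of key games, and Section~\ref{sec:board} reduces them to Connect Four. Section~\ref{sec:conclusion} ends the paper with some open questions.

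\section{Preliminaries and statements of the main results}\label{sec:prelim}

\subsection{Definitions}

In all games below, the two players are Red (he) and Yellow (she).

A \emph{board} is a rectangular grid. We write $(j,h)$ for the cell in column $j$ and row $h$, where row~$0$ is the bottom row. A \emph{line} is a set of four consecutive cells in a row, a column or a diagonal. The lowest empty cell of a column is \emph{playable}. Starting with Red, the players alternately fill a playable cell with a stone of their color, and passing is not allowed. The first player to fill a line with their stones wins. If the board is full and nobody has won, the game is a draw.

\medskip
\noindent\begin{tabularx}{\textwidth}{|l X|}
\hline
\multicolumn{2}{|l|}{\CF}\\ \hline
Input: & A board, given cell by cell, and a position reached from the empty board by a given sequence of moves, in which nobody has won and Red is to play.\\
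Output: & \textsf{T} if Red has a winning strategy, \textsf{F} otherwise.\\ \hline
\end{tabularx}
\medskip

A \emph{key game} consists of $N$ \emph{components}. Component $g$ has two integer parameters $\alpha_g\ge 1$ and $\beta_g\ge 0$, and two elements, called its \emph{lower key} and its \emph{upper key}. Starting with Red, the players alternately pick a key until none is left. Let $x_g$ (resp.\ $x'_g$) be $1$ if Red has picked the lower (resp.\ upper) key of component $g$, and $0$ otherwise. The \emph{score} is
\[
f=\sum_{g=1}^N x_g\,(\alpha_g+\beta_g\,x'_g).
\]
Red maximizes the score and Yellow minimizes it. The \emph{value} of the game is the score under optimal play.

\subsection{Elementary strategic principles}

The following two facts are folklore.

\begin{lemma}[Passing]\label{lem:pass}
Consider a key game of value $v$. Red can guarantee a score of at least $v$ even if Yellow is allowed to pass, and Yellow can guarantee a score of at most $v$ even if Red is allowed to pass. In both cases, the player picks a key on every turn until none is left.
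\end{lemma}

\begin{proof}
The player applies an optimal strategy to an imaginary play without passes. Whenever the opponent passes, or picks a key that they already own in the imaginary play, the player imagines that the opponent has picked some other free key. Once the imaginary play is over, the player picks arbitrarily. In the end, the player owns all the keys that they own in the imaginary play. This suffices since $f$ is nondecreasing in each variable.
\end{proof}

The \emph{alternating sum} of numbers $w_1\ge\dots\ge w_m\ge 0$ is $w_1-w_2+w_3-\cdots$. For an unsorted list, we sort it first.

\begin{lemma}[Greedy Picks]\label{lem:greedy}
Suppose that two players alternately pick items of weights $w_1\ge\dots\ge w_m\ge 0$, each maximizing their own total weight. Then picking a heaviest item is optimal, and under optimal play the first player's total exceeds the second player's by the alternating sum of the weights. Starting with the $j$-th item lowers the total that the first player can guarantee by
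\[
\sum_{i<j,\ i\text{ odd}}(w_i-w_{i+1}).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. Let $A$ be the alternating sum of all weights, and $A_j$ that of all weights but $w_j$. Starting with the $j$-th item leads to a difference of $w_j-A_j$ between the two totals. Removing $w_j$ reverses the signs of the later terms, so $A-(w_j-A_j)$ is twice the displayed sum. This is nonnegative, and it is zero for $j=1$. As the sum of the two totals is fixed, the lemma follows.
\end{proof}

\subsection{Statement of the main results}

The following intermediate result is proved in Section~\ref{sec:keys}.

\begin{theorem}\label{thm:keys}
Given a key game and an integer $\theta\ge1$, with all numbers written in unary, deciding whether the value of the game is at least $\theta$ is \PSPACE-complete.
\end{theorem}

In Section~\ref{sec:board}, we deduce our main result from it.

\begin{theorem}\label{thm:main}
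\CF{} is \PSPACE-complete. It remains \PSPACE-hard under the promise that one of the two players has a winning strategy.
\end{theorem}

Both games have polynomial length, so both problems are in \PSPACE. We only have to prove hardness.

\section{Proof of Theorem~\ref{thm:keys}}\label{sec:keys}

We reduce from quantified Boolean formulas in conjunctive normal form with three literals per clause \cite{SM}. Let $\phi$ be such a formula. In the order of the quantifiers, Red sets the universal variables and Yellow sets the existential ones. Red wins if some clause ends up false. Since \PSPACE{} is closed under complement, deciding whether Red has a winning strategy is \PSPACE-hard.

\subsection{Idea of the construction}

We give the lower keys large weights, so that they are picked in an essentially prescribed order. The only remaining freedom is a sequence of binary choices, each of which decides which of two upper keys will count. The players then share the upper keys greedily, which produces an alternating sum. Replacing one term of an alternating sum reverses the signs in a whole range of weights. We therefore start by expressing $\phi$ as a game in which the players reverse signs on intervals.

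\subsection{From formulas to intervals}

An \emph{interval game} is given by a row of integers, written in unary, and an ordered list of intervals of this row. Each interval is assigned to a player. In order, the player in charge of each interval decides whether to \emph{flip} it, that is, to negate all its entries. Red wins if the final sum of the row is positive.

We associate an interval game with $\phi$. The row is divided into \emph{zones}: first one zone per variable, and then one zone per clause.
\begin{itemize}
\item The zone of a variable with $k$ occurrences starts with a \emph{truth entry}, equal to $-\lceil k/2\rceil$, and an entry equal to $-(k+1)\lfloor k/2\rfloor$. Then comes one entry per occurrence. The $i$-th of these equals $1$ if $i$ is odd and $k+1$ if $i$ is even.
\item The zone of a clause starts with three entries equal to $1$, two of which are called \emph{slack entries}. Then comes one entry per literal. Let $y^*_r=-1$ if the $r$-th literal is positive and $y_r^*=1$ if it is negative. The entry of the $r$-th literal equals $y^*_1\cdots y^*_r$.
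\end{itemize}
Each occurrence of a variable in a clause thus has one entry in a variable zone and one entry in a clause zone. Its \emph{link} is the interval that starts at the former and stops just before the latter. The intervals are played in three phases.
\begin{enumerate}[label=(\arabic*)]
\item The truth entries, as intervals of length one, are played in the order of the quantifiers. Each is assigned to the player who sets the variable.
\item Yellow plays all the links, and all the slack entries as intervals of length one.
\item Red plays all the zones.
\end{enumerate}

\begin{claim}\label{cl:interval}
Red has a winning strategy for the interval game if and only if he has one for $\phi$.
\end{claim}

\begin{proof}
Give each interval the \emph{sign} $-1$ if it is flipped and $1$ otherwise. We read the signs of the truth entries as a valuation, with $1$ meaning true. In phase~(3), Red can replace the sum of each zone by its absolute value. Hence, Yellow wins exactly when all zones have sum zero after phase~(2). We compute these sums up to sign, so we may ignore the links that contain a whole zone.

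Consider the zone of a variable. Let $t$ be the sign of its truth entry, let $y_1,\dots,y_k$ be the signs of its links, and set $s_i=y_1\cdots y_i$. Up to sign, the sum of the zone is
\[
\sum_{i\text{ odd}}(s_i-t)+(k+1)\sum_{i\text{ even}}(s_i-1).
\]
The first sum has absolute value at most $2k$, and the second term is a multiple of $2(k+1)$. Moreover, neither sum contains terms of opposite signs. Therefore, the total is zero if and only if $s_i=t$ for all odd $i$ and $s_i=1$ for all even $i$. This is equivalent to $y_1=\dots=y_k=t$.

Now consider the zone of a clause. Let $z_1,z_2$ be the signs of its slack entries, and let $y_1,y_2,y_3$ be the signs of its links. Up to negating the whole zone, flipping the $r$-th link amounts to negating the entries of literals $r,\dots,3$. Up to sign, the sum of the zone is thus
\[
1+z_1+z_2+S,\qquad\text{where } S=\sum_{r=1}^3 (y^*_1\cdots y^*_r)(y_1\cdots y_r)\in\{-3,-1,1,3\}.
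\]
Yellow can make it zero through her choice of $z_1,z_2$ if and only if $S\neq3$, that is, if and only if $(y_1,y_2,y_3)\neq(y^*_1,y^*_2,y^*_3)$.

All in all, Yellow can make all zones sum to zero if and only if the valuation built in phase~(1) satisfies every clause.
\end{proof}

\subsection{From intervals to pairs}

A \emph{pair game} is given by pairs $(a_1,b_1),\dots,(a_n,b_n)$ of nonnegative integers, written in unary, where $n$ is even. For $i$ from $1$ to $n$, a number $c_i\in\{a_i,b_i\}$ is selected, by Red if $i$ is odd and by Yellow if $i$ is even. Red maximizes the alternating sum of $c_1,\dots,c_n$, and Yellow minimizes it.

\begin{claim}\label{cl:pair}
From an interval game, one can compute in polynomial time a pair game and an integer $\theta'\ge 1$ such that Red wins the former if and only if the value of the latter is at least $\theta'$.
\end{claim}

\begin{proof}
Replace each entry $z$ of the row by $|z|$ entries equal to the sign of $z$. We get an equivalent game on a row of $M$ entries equal to $\pm1$. Red wins if at least $\theta'=\lfloor M/2\rfloor+1$ of them end up positive.

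Write $[c]=\{1,\dots,c\}$, with $[0]=\varnothing$. The alternating sum of $c_1,\dots,c_n$ is the size of the symmetric difference $D=[c_1]\triangle\cdots\triangle[c_n]$. We arrange for $D$ to be the final set of positive entries.

For each interval $[a]\setminus[b]$ of the list, in order, create the pair $(a,b)$. Selecting $b$ instead of $a$ changes $D$ exactly on that interval. Every subset of $[M]$ is a symmetric difference of at most $M$ sets of the form $[c]$. Therefore, by adding at most $M$ pairs of the form $(c,c)$, we can ensure that $D$ is the initial set of positive entries when the first number of every pair is selected. Finally, we insert pairs $(0,0)$ so that each choice belongs to the correct player and $n$ is even.
\end{proof}

\subsection{Definition of the key game and regular play}

Consider a pair game. Define
\[
C=\sum_{i=1}^n(a_i+b_i),\qquad \Delta=2C+1,\qquad T_i=2(n-i+1)\Delta.
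\]
For each $i$, we create three components. Two of them are \emph{choice components}, one for $c=a_i$ and one for $c=b_i$, with parameters $(\alpha,\beta)=(T_i-c,\,2c)$. The third has parameters $(T_i-\Delta,\,0)$.

We give weight $T_i$ to the lower keys of the two choice components and call them \emph{heavy}. We give weight $T_i-\Delta$ to the third lower key and call it \emph{light}. All upper keys have weight $0$. If $W$ denotes the total weight of Red's keys, then the score is
\[
f=W+\rho,\qquad\text{where }\rho=\sum c\,(2x'-1),
\]
and the sum ranges over the choice components whose lower key belongs to Red. Note that $|\rho|\le C$.

\emph{Regular play} consists of $n$ rounds. The \emph{leader} of round $i$ is Red if $i$ is odd and Yellow if $i$ is even. The leader picks one of the two heavy keys of index $i$, the opponent picks the other, and the leader picks the light key. The leader of the next round is then to play. We let $c_i$ be the number of the choice component whose lower key has gone to Red, so that $c_i$ is decided by the leader.

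Regular play always leads to the same total $W=W_0$. After round $n$, only upper keys remain and Red is to play. By Lemma~\ref{lem:greedy}, applied with weights $c_1,\dots,c_n$ for the upper keys that count and $0$ for the others, optimal play from there makes $\rho$ equal to the alternating sum of $c_1,\dots,c_n$.

\subsection{Optimality of regular play}

\begin{claim}\label{cl:keyvalue}
If the pair game has value $v$, then the key game has value $W_0+v$.
\end{claim}

\begin{proof}
We show that each player can guarantee a score at least as favorable as $W_0+v$. The player follows regular play, making their choices according to an optimal strategy for the pair game. This achieves the goal if the opponent also follows regular play.

To handle deviations, consider the auxiliary game in which only $W$ counts. Regular moves are greedy, so this game has value $W_0$ by Lemma~\ref{lem:greedy}. Call a move \emph{costly} if it loses at least $\Delta$ in the auxiliary game. If the opponent makes a costly move after a sequence of moves that lose nothing, then the player switches to greedy picks. As $\Delta>2C$, the final score is more favorable to the player than any number between $W_0-C$ and $W_0+C$, including $W_0+v$.

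Before the three moves of round $i$, the sorted list of remaining weights starts respectively with
\[
(T_i,\ T_i,\ T_i-\Delta,\ T_i-2\Delta),\qquad (T_i,\ T_i-\Delta),\qquad (T_i-\Delta,\ T_i-2\Delta).
\]
This includes the case $i=n$, since $T_n-2\Delta=0$. By Lemma~\ref{lem:greedy}, every deviation is costly, with one exception: the opponent, as the leader, may start with the light key, which loses nothing. In that case, the player picks a heavy key of index $i$. The list then starts with $(T_i,\ T_i-2\Delta)$, so the opponent must pick the other heavy key or make a costly move. The resulting position is one that the opponent could have reached by regular play, and the player continues from there.
\end{proof}

By Claims~\ref{cl:interval}, \ref{cl:pair} and~\ref{cl:keyvalue}, Red has a winning strategy for $\phi$ if and only if the key game has value at least $\theta=W_0+\theta'$. All numbers are polynomial in the size of $\phi$. This proves Theorem~\ref{thm:keys}.

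\section{Proof of Theorem~\ref{thm:main}}\label{sec:board}

Consider a key game with $N\ge1$ components and a threshold $\theta\ge1$, all in unary. We build a position in which Red has a winning strategy if the value of the key game is at least $\theta$, and Yellow has one otherwise.

\subsection{Idea of the construction}

The board is full of stones except for some isolated columns, called \emph{wells}. Each well belongs to a player and is divided into steps of three cells. In a step of a red well, Red fills the first cell and threatens to win on the second, Yellow blocks, and Red fills the third. Red has then spent one turn harmlessly. Yellow cannot do the same, since filling the first cell lets Red win on the second. A well is thus a supply of waiting moves for its owner.

Each component of the key game is represented by a main well between two side wells. The bottom cells of the side wells are the keys, and either player may fill them. A yellow stone on a key creates a yellow threat in the main well, beyond which Red cannot climb. The number of waiting moves left to Red is then an affine function of the score. We give Yellow a fixed supply that corresponds to the threshold.

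\subsection{Definition of the position}

Set $\Lambda=4N+1$, and define
\[
u_g=\Lambda\alpha_g+1,\quad e_g=u_g+\Lambda\beta_g\quad(1\le g\le N),\qquad u_0=e_0=\Lambda(\theta-1)+2N+1.
\]
Let $H=1+\max_g e_g$, so that $3\le u_g\le e_g\le H-1$ for all $g\ge0$. The board has $3H$ rows. It consists of $N+1$ consecutive \emph{blocks} of $24$ columns, numbered from $0$ to $N$. Inside block $g$, we number the columns from $0$ to $23$ and we write $u,e$ for $u_g,e_g$.

We start from the periodic \emph{pattern} of Table~\ref{tab:pattern}. It is invariant under the \emph{symmetry} that maps column $j$ to column $21-j$ modulo $24$ and exchanges the two colors.

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{2.6pt}
\begin{tabular}{c|*{24}{c}}
$h\equiv2$&\R&\R&\Y&\Y&\Y&\R&\R&\R&\Y&\Y&\Y&\R&\R&\R&\Y&\Y&\Y&\R&\R&\R&\Y&\Y&\Y&\R\\
$h\equiv1$&\Y&\Y&\R&\R&\R&\Y&\Y&\Y&\R&\R&\R&\Y&\Y&\Y&\R&\R&\R&\Y&\Y&\Y&\R&\R&\R&\Y\\
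$h\equiv0$&\Y&\R&\Y&\R&\R&\R&\Y&\Y&\R&\R&\R&\Y&\Y&\Y&\R&\R&\Y&\Y&\Y&\R&\Y&\R&\Y&\R\\ \hline
$j$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23
\end{tabular}
\caption{The color of the cell $(j,h)$ in the pattern. Rows are taken modulo $3$.}\label{tab:pattern}
\end{table}

Each block contains a \emph{red gadget}, shown in Figure~\ref{fig:gadget} and defined as follows.
\begin{itemize}
\item The \emph{intended color} of a cell is its color in the pattern, with two exceptions. The \emph{corner} $(0,0)$ is intended to be red, and the \emph{stopper} $(4,3e)$ is intended to be yellow.
\item There are three \emph{red wells}. The \emph{main well} is the whole of column $5$. The two \emph{side wells} are column $3$ from row $3$ upwards, and column $8$ from row $3u$ upwards.
\item The \emph{lower key} is the cell $(3,3)$, and the \emph{upper key} is the cell $(8,3u)$.
\item The other cells of each well are grouped, from the bottom, into \emph{steps}. A step consists of an \emph{opening cell}, a \emph{reply cell} and a \emph{closing cell}, whose intended colors are red, yellow and red. The last step of a side well is \emph{incomplete}, as it has no closing cell.
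\end{itemize}
Each block also contains a \emph{yellow gadget}, which is the image of the red gadget under the symmetry. Its wells are in columns $13$, $16$ and $18$, its corner is $(21,0)$ and its stopper is $(17,3e)$.

\begin{figure}[ht]
\centering\small\setlength{\tabcolsep}{5pt}
\begin{tabular}{r|*{12}{c}}
14&\R&\R&\Y&2&\Y&3&\R&\R&2&\Y&\Y&\R\\
13&\Y&\Y&\R&1&\R&2&\Y&\Y&1&\R&\R&\Y\\
$3e=12$&\Y&\R&\Y&3&\fbox{\Y}&1&\Y&\Y&3&\R&\R&\Y\\
11&\R&\R&\Y&2&\Y&3&\R&\R&2&\Y&\Y&\R\\
10&\Y&\Y&\R&1&\R&2&\Y&\Y&1&\R&\R&\Y\\
9&\Y&\R&\Y&3&\R&1&\Y&\Y&3&\R&\R&\Y\\
8&\R&\R&\Y&2&\Y&3&\R&\R&2&\Y&\Y&\R\\
7&\Y&\Y&\R&1&\R&2&\Y&\Y&1&\R&\R&\Y\\
$3u=6$&\Y&\R&\Y&3&\R&1&\Y&\Y&$\bigstar$&\R&\R&\Y\\
5&\R&\R&\Y&2&\Y&3&\R&\R&\Y&\Y&\Y&\R\\
4&\Y&\Y&\R&1&\R&2&\Y&\Y&\R&\R&\R&\Y\\
3&\Y&\R&\Y&$\bigstar$&\R&1&\Y&\Y&\R&\R&\R&\Y\\
2&\R&\R&\Y&\Y&\Y&3&\R&\R&\Y&\Y&\Y&\R\\
1&\Y&\Y&\R&\R&\R&2&\Y&\Y&\R&\R&\R&\Y\\
0&\fbox{\R}&\R&\Y&\R&\R&1&\Y&\Y&\R&\R&\R&\Y\\ \hline
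&0&1&2&3&4&5&6&7&8&9&10&11
\end{tabular}
\caption{A red gadget, drawn with the small values $u=2$, $e=4$ and $H=5$. Letters are stones, and the corner and the stopper are boxed. Stars are keys. The digits $1$, $2$ and $3$ mark the opening, reply and closing cells.}\label{fig:gadget}
\end{figure}

Every cell outside the wells receives a stone of its intended color. The wells are left empty, except for the following keys.
\begin{itemize}
\item In blocks $1$ to $N$, the yellow gadget receives a red stone on its lower key and a yellow stone on its upper key.
\item In block $0$, both gadgets receive a yellow stone on their lower key and a red stone on their upper key.
\end{itemize}
This defines the \emph{initial position}. Exactly $2N$ keys are empty, namely those of the red gadgets of blocks $1$ to $N$. They are all playable, and we identify them with the keys of the key game.

Once both keys of a gadget are filled, we define its \emph{capacity}. It is $0$ if the owner of the gadget does not hold the lower key, $u-1$ if the owner holds the lower key only, and $e-1$ if the owner holds both. Once all keys are filled, with score $f$, the total capacities of the two players are
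\begin{equation}\label{eq:capacity}
\kappa_{\rm Red}=\Lambda f\qquad\text{and}\qquad\kappa_{\rm Yellow}=u_0-1=\Lambda(\theta-1)+2N.
\end{equation}
By symmetry, the two players have the same number $F$ of complete steps in their side wells.

\subsection{The lines of the position}

We state all properties for one color. By symmetry, they also hold with the colors exchanged. The first claim lists the lines that we use on purpose, and it can be read off Table~\ref{tab:pattern}.

\begin{claim}\label{cl:lines}
The following holds in every red gadget of the initial position.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A reply cell $(3,h)$ forms a line with the red stones $(2,h-1)$, $(1,h-2)$, $(0,h-3)$. A reply cell $(8,h)$ forms a line with the red stones $(9,h-1)$, $(10,h-2)$, $(11,h-3)$.
\item A reply cell $(5,h)$ forms a line with the red stones $(2,h)$, $(4,h)$ and the cell $(3,h)$. The latter holds a red stone if $h=1$, and is an opening cell otherwise.
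\item In each of the following lines, all cells outside the wells hold yellow stones:
\begin{align*}
\ell_1&=\{(3,3),(4,2),(5,1),(6,0)\},\\
\ell_2&=\{(5,3u),(6,3u),(7,3u),(8,3u)\},\\
\ell_3&=\{(4,3e),(5,3e),(6,3e),(7,3e)\},\\
\ell_4(h)&=\{(5,h),(6,h),(7,h),(8,h)\}\quad\text{for $h>3u$ with $h\equiv1\pmod 3$.}
\end{align*}
\end{enumerate}
\end{claim}

The lines $\ell_1$, $\ell_2$ and $\ell_3$ enforce the capacity. The lines $\ell_4(h)$ are a side effect, which Red will avoid by using his side wells first. We now check that there are no other side effects.

\begin{claim}\label{cl:noother}
Consider a position that extends the initial position. Suppose that every yellow stone is on a key or on a cell intended to be yellow, with at most one exception, which is on an opening cell of a red well and has no stone above it. Then every line filled by Yellow is one of $\ell_1,\ell_2,\ell_3,\ell_4(h)$ in some red gadget.
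\end{claim}

\begin{proof}
We first check that the pattern has no monochromatic line. This is clear for vertical lines. Any other line goes from a column $j$ to the column $j+3$, and the residues modulo $3$ of its rows form one of the nine words
\[
0000,\ 0120,\ 0210,\qquad 1111,\ 1201,\ 1021,\qquad 2222,\ 2012,\ 2102.
\]
In particular, its two ends have the same residue. In Table~\ref{tab:pattern}, cells at distance $3$ in a row have opposite colors, unless $h\equiv0$ and $j\in\{1,5,13,17\}$. For $j=1$, the three lines concerned read \R\Y\R\R, \R\R\Y\R{} and \R\Y\R\R. For $j=5$, they read \R\Y\Y\R, \R\Y\R\R{} and \R\R\Y\R. The cases $j=17$ and $j=13$ are symmetric.

A yellow line must therefore contain a cell that is red in the pattern. Such a cell is the corner $(21,0)$ of a yellow gadget, or else a key, the stopper or an opening cell of a red gadget.

Vertical lines are impossible. In column $5$, no cell with $h\equiv2$ is yellow. In columns $3$, $4$, $8$ and $21$, a yellow stone with $h\equiv1$ must be the top stone of its column, whereas every vertical line has a cell with $h\equiv 1$ among its three lowest cells. A nonvertical line through $(21,0)$ is impossible too, since it contains one of the red stones $(19,0)$, $(23,0)$, $(20,1)$, $(22,1)$.

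It remains to consider nonvertical lines from column $j$ to column $j+3$, where $0\le j\le8$. In the table below, \R{} means that no such cell is yellow. The letters $k$, $s$ and $o$ mean that such a cell can only be yellow if it is a key, the stopper or an opening cell respectively.
\begin{center}
\begin{tabular}{c|*{12}{c}}
$h\equiv2$&\R&\R&\Y&\Y&\Y&\R&\R&\R&\Y&\Y&\Y&\R\\
$h\equiv1$&\Y&\Y&\R&$o$&\R&\Y&\Y&\Y&$o$&\R&\R&\Y\\
$h\equiv0$&\Y&\R&\Y&$k$&$s$&$o$&\Y&\Y&$k$&\R&\R&\Y\\ \hline
&0&1&2&3&4&5&6&7&8&9&10&11
\end{tabular}
\end{center}
For $j\in\{1,6,7,8\}$, each of the nine words meets an \R. For the other values of $j$, the words that avoid \R{} are the following.
\begin{center}
\begin{tabular}{c|c|c|l}
$j$&word&entries&conclusion\\ \hline
0&0120&\Y\,\Y\,\Y\,$k$&the line contains the corner $(0,0)$, which is red\\
2&0000&\Y\,$k\,s\,o$&the lower key and the stopper are not in the same row\\
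2&0120&\Y\,$o$\,\Y\,$o$&two opening cells cannot both be yellow\\
3&0000&$k\,s\,o$\,\Y&the lower key and the stopper are not in the same row\\
3&1201&$o$\,\Y\,$o$\,\Y&two opening cells cannot both be yellow\\
3&0210&$k$\,\Y\,\Y\,\Y&the line is $\ell_1$\\
4&0000&$s\,o$\,\Y\,\Y&the line is $\ell_3$\\
5&0000&$o$\,\Y\,\Y\,$k$&the line is $\ell_2$\\
5&1111&\Y\,\Y\,\Y\,$o$&the line is some $\ell_4(h)$
\end{tabular}
\end{center}
This covers all cases.
\end{proof}

\begin{claim}\label{cl:legal}
The initial position can be reached from the empty board, with Red to play and no line filled. A suitable sequence of moves can be computed in polynomial time.
\end{claim}

\begin{proof}
All lines listed in Claim~\ref{cl:noother} meet a main well, and the main wells are empty. Hence, neither player has filled a line in the initial position, nor in any position contained in it.

Ignore the stones on the keys for a moment. In each block, the symmetry groups the columns into pairs, and two paired columns have the same height and opposite colors in every row. The players fill such a pair row by row, with Red filling the red cell and then Yellow filling the yellow cell. After all pairs are done, it remains to place the stones on the keys. These cells are all playable, and half of these stones are red, so the players can place them alternately.
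\end{proof}

\subsection{Regular play}

Let $X$ be Red if the value of the key game is at least $\theta$, and Yellow otherwise. Let $O$ be the opponent of $X$. We say that a move of $O$ is \emph{quiet} if it fills a key or a closing cell of a well of $O$.

Once all keys are filled, the \emph{schedule} of $X$ is the following list of $F+\kappa_X$ steps. It starts with all the complete steps of all the side wells of $X$. It continues with the first $\kappa$ steps of each main well of $X$, where $\kappa$ is the capacity of the gadget. Each well is used from the bottom up.

\emph{Regular play} for $X$ consists in applying the first of the following rules that is applicable.
\begin{enumerate}[label=(\arabic*)]
\item If $X$ can win in one move, then $X$ does so.
\item If $O$ has just filled an opening cell of a well of $O$, then $X$ fills the reply cell above it.
\item If $X$ has just opened a step and $O$ has filled its reply cell, then $X$ fills its closing cell.
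\item Otherwise, $X$ has a \emph{free turn}. If some key is empty, then $X$ fills a key according to Lemma~\ref{lem:pass}, regarding the closing moves of $O$ as passes. If not, then $X$ fills the opening cell of the next step in the schedule.
\end{enumerate}

\subsection{Regular play is winning}

We show that regular play is safe, and then that $X$ never exhausts the schedule.

\begin{claim}\label{cla:safe}
As long as $X$ follows regular play, $O$ does not win. Moreover, $X$ can win immediately after any move of $O$ other than the following:
\begin{itemize}[noitemsep]
\item the reply to a step that $X$ has just opened;
\item if $X$ has not just opened a step, an opening cell of a well of $O$ or a quiet move.
\end{itemize}
\end{claim}

\begin{proof}
The argument is symmetric in the two colors, so we write it for $X={}$Red. We proceed by induction on the number of moves. Consider a turn of Yellow, all her previous moves being of the listed kinds. All stones played so far, apart from those on keys, have their intended color. By rules (2) and (3), each playable cell is one of the following:
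\begin{itemize}[noitemsep]
\item a key;
\item an opening or closing cell of a yellow well;
\item an opening cell of a red well;
\item the reply cell of a step that Red has just opened.
\end{itemize}
Recall also that Red opens at most $e-1$ steps of a main well. He only starts doing so once all keys are filled and all his side wells are filled up to row $3H-3$.

We first show that Yellow's move does not win. The position after her move satisfies the hypothesis of Claim~\ref{cl:noother}, so only four kinds of lines need to be considered.
\begin{itemize}[noitemsep]
\item For $\ell_1$, the cell $(5,1)$ can only be filled if Red has opened the main well. Then the capacity is positive, so the lower key is red.
\item For $\ell_2$, the cell $(5,3u)$ can only be filled if Red has closed $u$ steps of the main well. Then the capacity exceeds $u-1$, so the upper key is red.
\item For $\ell_3$, the cell $(5,3e)$ cannot be filled, as Red closes at most $e-1$ steps.
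\item For $\ell_4(h)$, the cell $(5,h)$ can only be filled if Red has opened the step that contains it. Then $h\le3e-5<3H-3$, so Red has already filled the opening cell $(8,h)$.
\end{itemize}

Now consider a reply cell of a red well that is playable, or that lies just above a playable opening cell. We claim that it forms a line with three red stones. For a side well, this is Claim~\ref{cl:lines}(i). For a cell $(5,h)$ of a main well, we use Claim~\ref{cl:lines}(ii). The case $h=1$ is immediate. If $h>1$, then Red has already started this main well, and $h\le 3e-2<3H-3$, so he has filled $(3,h)$.

Therefore, Red wins at once if Yellow fills an opening cell of a red well, or if she does not reply to a step that he has just opened. Her remaining options are those listed in the claim.
\end{proof}

\begin{claim}\label{cla:count}
Whenever $X$ has a free turn and all keys are filled, the schedule contains a step that $X$ has not opened yet.
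\end{claim}

\begin{proof}
Consider such a turn. We first show that, in each main well of $O$, the number of steps that $O$ has closed is at most the capacity. We write the argument for a red gadget, the other case being symmetric. Note that Yellow has not won so far, although rule~(1) tells her to win whenever she can.
\begin{itemize}
\item Red has not closed $e$ steps. Otherwise, $(5,3e)$ would have become playable and Yellow would have filled $\ell_3$.
\item If the lower key is yellow, then Red has not closed any step. Otherwise, $(5,1)$ would be yellow and Yellow would have filled $\ell_1$.
\item If the upper key is yellow, then Red has not closed $u$ steps. Indeed, suppose he has. We claim that the key was already filled when he closed the $u$-th step. This is clear if it is filled in the initial position. If not, then $u>\Lambda>2N$, and each of his previous $u-1\ge 2N$ closing moves was followed by Yellow filling a key as long as one was empty. Yellow would thus have filled $\ell_2$ by playing $(5,3u)$.
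\end{itemize}

Consequently, $O$ has made at most $2N+F+\kappa_O$ quiet moves. By Claim~\ref{cla:safe}, every free turn of $X$ follows a quiet move, except for the first move of the game if $X$ is Red. We now compare the number of free turns so far, including the current one, with the length $F+\kappa_X$ of the schedule.

If $X$ is Red, then $f\ge\theta$ by Lemma~\ref{lem:pass}. By \eqref{eq:capacity}, the number of his free turns is at most
\[
1+2N+F+\kappa_{\rm Yellow}=F+\Lambda\theta\le F+\kappa_{\rm Red}.
\]
If $X$ is Yellow, then $f\le\theta-1$ by Lemma~\ref{lem:pass}. The number of her free turns is at most
\[
2N+F+\kappa_{\rm Red}\le 2N+F+\Lambda(\theta-1)=F+\kappa_{\rm Yellow}.
\]
Each earlier free turn has used at most one step of the schedule, so at least one step is left.
\end{proof}

By Claims~\ref{cla:safe} and~\ref{cla:count}, $X$ can follow regular play throughout the game, and $O$ does not win. A draw is also impossible. Indeed, $X$ never opens the incomplete step of one of their own side wells, unless that move wins, and $X$ wins at once if $O$ opens it. Hence, $X$ wins.

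Red thus has a winning strategy if the value of the key game is at least $\theta$, and Yellow has one otherwise. The board has $24(N+1)$ columns and $3H$ rows, which is polynomial since the key game is written in unary. By Claim~\ref{cl:legal}, we have built a valid instance of \CF{} in polynomial time. Together with Theorem~\ref{thm:keys}, this proves Theorem~\ref{thm:main}.

\section{Conclusion}\label{section5}\label{sec:conclusion}

The hardness of Maker-Maker games of rank~$4$ does not depend on the freedom to choose the winning sets: it is already present in Connect Four. In our positions, every threat has an obvious answer, and the whole difficulty lies in counting waiting moves. Theorem~\ref{thm:keys} isolates this difficulty. It should be usable for other games in which the owners of two contested moves can control a supply of spare moves.

Our pattern is specific to lines of four cells. We expect Connect-$k$ to be \PSPACE-complete for every $k\ge5$ as well, but this requires other patterns. The case $k=3$ is less clear. Zugzwang still occurs there, but a column only interacts with the two nearest columns on either side, which leaves little room for gadgets.

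Finally, both dimensions of our boards grow with the instance. It would be interesting to know whether Connect Four remains hard when the number of rows is fixed, and whether it is tractable when the number of columns is fixed. Our result also says nothing about the outcome from the empty board, which is unknown for general board sizes.

\end{document}
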